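# Lorenz gauge Hertz potentials for rotating black holes: classification and the stationary sector

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Hertz potentials for the Lorenz gauge Maxwell equations on Kerr spacetime. Any linear differential operator, of any order, that commutes with time translations and axial rotations and maps source-free Maxwell fields to Lorenz gauge solutions is a unique combination of two known first-order operators. The coefficients are polynomials in the Killing and Carter symmetry operators. All of these potentials obey a second gauge condition, which prevents them from giving a time-independent vector potential for any electrostatic multipole with $\ell\ge1$. We then supply the missing sector, with sources. For any smooth stationary current in a shell around a subextremal black hole, we construct the unique regular Lorenz gauge potential from two scalar equations. Both separate in spherical harmonics, and their sources stay within the shell.

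## I. Introduction

Teukolsky's equations [1] reduce the extreme components of a Maxwell field on Kerr spacetime to ordinary differential equations. A vector potential can be recovered from them by differentiating a Hertz potential. This was first done in radiation gauge [2–4] and much later in Lorenz gauge [5–7]. Dolan's Lorenz gauge potential [7] requires division by the frequency $\omega$. Wardell and Kavanagh [8] rederived it without modes, calling it $\mathcal L1$, and found two more, $\mathcal L2$ and $\mathcal L3$, which they proposed for static as well as non-static fields.

Sources were included by Green and Toomani [9, 10], and in the gravitational problem by Wardell, Kavanagh and Dolan [11]. Both constructions give the time derivative of the solution and leave its stationary part undetermined. Static metric perturbations for circular orbits have been obtained separately by matching [12]. Most recently, Berens, Landivar Gareca and Lupsasca [13] treated general currents of compact radial support. Their result is a sum of radiation gauge potentials, one of which is governed by the non-separable Fackerell–Ipser equation.

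In this work we settle which Lorenz gauge Hertz potentials exist and what happens at zero frequency. There are three results.

1. At every differential order, the Hertz potentials are freely generated by $\mathcal L1$ and $\mathcal L2$ over the polynomials in three symmetry operators [Eq. (26)].
2. None of them gives a stationary vector potential for a field of electric type. In particular, $\mathcal L2$ and $\mathcal L3$ miss half of the stationary multipoles [Eqs. (27) and (28)].
3. The stationary Lorenz gauge problem nevertheless has a separable solution, for an arbitrary conserved current confined to a shell and including the Coulomb part [Eq. (36)].

Section II collects the background equations, Sec. III gives the classification, and Sec. IV treats stationary fields. Section V contains concluding remarks. A result on null geodesics used in Sec. III is proved in Appendix A.

We use the conventions of Ref. [14] and Boyer–Lindquist coordinates $(t,r,\theta,\varphi)$, with $M>0$, $|a|\le M$, $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$, $\zeta=r-ia\cos\theta$ and $\Sigma=\zeta\bar\zeta$. On tensors, $\partial_t$ and $\partial_\varphi$ are Lie derivatives, and $\xi$ is the Killing vector $\partial_t$. Fields are complex unless stated otherwise.

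## II. Electromagnetic perturbations of Kerr spacetime

### A. Null frame

Let $W=(r^2+a^2)\partial_t+a\partial_\varphi$ and $E=a\sin\theta\,\partial_t+\csc\theta\,\partial_\varphi$, so that $W-a\sin\theta\,E=\Sigma\,\partial_t$. Define
$$
D_\pm=\partial_r\pm W/\Delta,\qquad L_\pm=\partial_\theta\pm iE,\qquad \hat L_\pm=L_\pm+\cot\theta. \tag{1}
$$
Each $D$ commutes with each $L$ and $\hat L$. We have $D_\pm\zeta=1$ and $L_\pm\zeta=ia\sin\theta$, and the metric is $\Sigma g^{\alpha\beta}=\Delta D_+^{(\alpha}D_-^{\beta)}+L_+^{(\alpha}L_-^{\beta)}$.

We write a one-form as $A=(u_\pm;v_\pm)$, where $u_\pm=A(D_\pm)$ and $v_\pm=A(L_\pm)$. Its divergence is
$$
2\Sigma\,\nabla\!\cdot\!A=\sum_\pm\big[D_\mp(\Delta u_\pm)+\hat L_\mp v_\pm\big]. \tag{2}
$$
Hence, for any pair $f_\pm$, the one-form
$$
\mathcal V[f]=\big(\Delta^{-1}\hat L_\mp f_\pm\,;\,-D_\mp f_\pm\big) \tag{3}
$$
is divergence-free.

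A self-dual two-form $I$ and its conjugate are defined by their action $(IA)_\alpha=I_\alpha{}^\beta A_\beta$,
$$
IA=(\pm u_\pm;\pm v_\pm),\qquad \bar IA=(\pm u_\pm;\mp v_\pm).
$$
Then $\xi=-I\,d\zeta$, and $h=\frac12(\zeta I+\bar\zeta\bar I)$ is the conformal Killing–Yano tensor. Equation (2) gives the first of the identities
$$
\nabla\!\cdot\!(I\,df)=2\zeta^{-1}\partial_tf,\qquad \nabla^\alpha(\zeta^{-2}I_{\alpha\beta})=0,\qquad \nabla^\alpha h_{\alpha\beta}=3\xi_\beta, \tag{4}
$$
and the other two follow from it.

### B. Maxwell equations

For a two-form $F$, put $F_{\epsilon\epsilon'}=F(D_\epsilon,L_{\epsilon'})$. The self-dual part $F^+$ is determined by
$$
\psi_\pm=\pm\frac{\Delta}{2\bar\zeta}F_{\pm\pm},\qquad \Upsilon=\tfrac14\zeta^2I^{\alpha\beta}F_{\alpha\beta}. \tag{5}
$$
In the Kinnersley tetrad these are $\psi_+=\Delta\phi_0/\sqrt2$, $\Upsilon=\zeta^2\phi_1$ and $\psi_-=-\sqrt2\zeta^2\phi_2$. The anti-self-dual part $F^-$ is likewise determined by $F_{\pm\mp}$ and $\bar I^{\alpha\beta}F_{\alpha\beta}$. If $F=dA$, then
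$$
F_{\epsilon\epsilon'}=D_\epsilon v_{\epsilon'}-L_{\epsilon'}u_\epsilon,\qquad \Upsilon=\tfrac12\zeta^4\,\nabla\!\cdot\!(\zeta^{-2}IA). \tag{6}
$$
The Maxwell equations are
$$
(\mathcal EA)^\beta\equiv\nabla_\alpha F^{\alpha\beta}=2\nabla_\alpha F^{+\,\alpha\beta}=J^\beta, \tag{7}
$$
and in Lorenz gauge, $\nabla\!\cdot\!A=0$, they become $\Box A=J$.

We reserve the symbol $\mathcal F$ for source-free self-dual fields. The four Newman–Penrose equations for such a field [15] can be written as
$$
d\Upsilon=\zeta^2\mathcal V[\psi/\zeta]=\big(\Delta^{-1}(\zeta\hat L_\mp-ia\sin\theta)\psi_\pm\,;\,-(\zeta D_\mp-1)\psi_\pm\big). \tag{8}
$$
If $\psi_\pm=0$, then $\Upsilon$ is constant and $\mathcal F$ is a Coulomb field.

### C. Teukolsky and Fackerell–Ipser equations

For arbitrary $f_\pm$, Eq. (6) gives
$$
\big(d(\zeta^2\mathcal V[f/\zeta])\big)_{\pm\pm}=-\zeta\Delta^{-1}(\mathscr R_\pm+\mathscr S_\pm)f_\pm, \tag{9}
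$$
where
$$
\mathscr R_\pm=\Delta D_\pm D_\mp\mp2r\,\partial_t,\qquad \mathscr S_\pm=L_\pm\hat L_\mp\mp2ia\cos\theta\,\partial_t .
$$
The $\pm\pm$ and $\pm\mp$ components of the exterior derivative of Eq. (8) are the Teukolsky equations and two of the Teukolsky–Starobinsky identities,
$$
(\mathscr R_\pm+\mathscr S_\pm)\psi_\pm=0,\qquad \Delta D_\pm^2\psi_\mp+L_\mp\hat L_\mp\psi_\pm=0. \tag{10}
$$

Equation (8) also implies $\nabla\!\cdot\!(\zeta^{-2}d\Upsilon)=0$. Since $\Box\zeta^{-1}=-2M\zeta^{-4}$, this is the Fackerell–Ipser equation [16],
$$
(\Box+2M\zeta^{-3})\,\mathsf M\mathcal F=0,\qquad \mathsf M\mathcal F\equiv\Upsilon/\zeta. \tag{11}
$$
Conversely, if $f$ solves this equation, Eq. (6) shows that $d(I\,d(\zeta f))$ has no self-dual part. It is closed, so it is a Maxwell field. We will use the conjugate statement,
$$
\mathsf Gf\equiv d\big(\bar I\,d(\bar\zeta f)\big)\ \text{ is a self-dual solution if }\ (\Box+2M\bar\zeta^{-3})f=0. \tag{12}
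$$

### D. Stationary solutions

On stationary fields, $L_\pm$ are the spin-raising and spin-lowering operators of the unit sphere, and $\hat L_\mp L_\pm=\triangle$ is its Laplacian. For either choice of sign,
$$
\mathsf P\equiv\Sigma\Box=D_\pm\Delta D_\mp+\triangle .
$$
We write $\langle\cdot\rangle$ for the mean over the sphere. The operator $\triangle^{-1}$ divides harmonics with $\ell\geq1$ by $-\ell(\ell+1)$ and annihilates constants. On smooth fields of spin weight $\pm1$ we have $L_\pm\triangle^{-1}\hat L_\mp=1$.

Stationary Teukolsky fields of different spins are related by ladder operators [17, 18], and we need an off-shell form of this relation. For a stationary scalar $Z$, define
$$
\psi_\pm[Z]=\Delta D_\pm L_\pm Z,\qquad \mathsf UZ=(\zeta\triangle+\Delta\partial_r-ia\sin\theta\,\partial_\theta)Z. \tag{13}
$$
For either sign, $\mathsf U=\zeta\triangle+\Delta D_\mp-ia\sin\theta\,L_\pm$. It follows that
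$$
D_\pm\mathsf U=(\zeta\hat L_\mp-ia\sin\theta)D_\pm L_\pm+\mathsf P,\qquad L_\pm\mathsf U=\zeta L_\pm\triangle+\Delta D_\pm L_\pm ,
$$
or equivalently
$$
d\,\mathsf UZ=\zeta^2\mathcal V\big[\psi[Z]/\zeta\big]+\big(\mathsf PZ\,;\,\zeta L_\pm\mathsf PZ\big). \tag{14}
$$
When $\Box Z=0$, the scalars $\psi_\pm[Z]$ and $\Upsilon=\mathsf UZ$ therefore solve Eq. (8). We call this solution $\mathcal F[Z]$.

## III. Lorenz gauge Hertz potentials

Throughout this section, an *operator* is a linear differential operator of finite order that commutes with $\partial_t$ and $\partial_\varphi$ and has smooth coefficients on $r>r_+$, $0<\theta<\pi$. Two operators are identified if they agree on all local solutions.

A *Hertz operator* $\mathsf K$ maps every local self-dual solution $\mathcal F$ to a one-form satisfying
$$
\Box\,\mathsf K\mathcal F=0,\qquad \nabla\!\cdot\!\mathsf K\mathcal F=0 .
$$
Real potentials are obtained as $2\operatorname{Re}\mathsf K\mathcal F$. The scalars $\psi_\pm$ of $\mathcal F$ play the role of the Hertz scalars of Ref. [8]. We also allow $\mathsf K$ to depend on $\Upsilon$.

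### A. The two first-order potentials

We first put $\mathcal L1$ and $\mathcal L2$ in a convenient form. Contracting $\mathcal F$ with $\xi$ on its first index gives
$$
\iota_\xi\mathcal F=\zeta^{-1}\big(-ia\sin\theta\,\psi_\pm/\Delta\,;\,\psi_\pm\big)-\Upsilon\zeta^{-2}d\zeta .
$$
Combining this with Eq. (8), we obtain
$$
\mathsf A_1\mathcal F\equiv-\mathcal V[\psi]=\iota_\xi\mathcal F-d(\Upsilon/\zeta). \tag{15}
$$
The first expression is divergence-free, and the second has exterior derivative $\partial_t\mathcal F$. Thus $\mathsf A_1$ is a Hertz operator. On the stationary solutions it gives
$$
\mathsf A_1\mathcal F[Z]=-d\,\triangle Z. \tag{16}
$$

Next consider
$$
\mathsf B_T\mathcal F=I\,d\Upsilon=\zeta^2I\,\mathcal V[\psi/\zeta],\qquad \mathsf B_Q\mathcal F=\bar\zeta^2\bar I\,\mathcal V[\psi/\bar\zeta], \tag{17}
$$
and put $\mathsf T=d\,\mathsf B_T$ and $\mathsf Q=d\,\mathsf B_Q$. These are the two kinds of second-order symmetry operator, in the potential form given by Andersson, Bäckdahl and Blue [19]. By Sec. II C, $\mathsf T\mathcal F$ is anti-self-dual. For $\mathsf Q\mathcal F$, Eq. (6) gives
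$$
\begin{aligned}
\pm\Delta(\mathsf Q\mathcal F)_{\pm\pm}&=\bar\zeta(\mathscr R_\pm-\mathscr S_\pm)\psi_\pm,\\
\mp\Delta(\mathsf Q\mathcal F)_{\pm\mp}&=\bar\zeta(\Delta D_\pm^2\psi_\mp+L_\mp\hat L_\mp\psi_\pm),
\end{aligned}
$$
while its $\bar I$ component is proportional to $\nabla\!\cdot\!\mathcal V[\psi/\bar\zeta]=0$. By Eq. (10), $\mathsf Q\mathcal F$ is self-dual, and $\mathsf Q$ acts on the extreme scalars as the Carter operator,
$$
\mathsf Q:\ \psi_\pm\mapsto-\mathscr S_\pm\psi_\pm. \tag{18}
$$

In components, $\mathsf B_T+\mathsf B_Q=-2h\,\mathsf A_1$. Equation (4) gives $\nabla\!\cdot\!(hA)=3\xi\cdot A+\frac12h^{\alpha\beta}(dA)_{\alpha\beta}$. For $A=\mathsf A_1\mathcal F$ the two terms are $-3\partial_t\Upsilon/\zeta$ and $\partial_t\Upsilon/\zeta$. Together with the first identity in Eq. (4), this yields
$$
\nabla\!\cdot\!\mathsf B_T\mathcal F=\nabla\!\cdot\!\mathsf B_Q\mathcal F=2\zeta^{-1}\partial_t\Upsilon. \tag{19}
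$$
The difference is therefore a second Hertz operator,
$$
\mathsf A_2\mathcal F\equiv\tfrac12(\mathsf B_T-\mathsf B_Q)\mathcal F=\Big(\mp\frac{ia}{\Delta}(\cos\theta\,\hat L_\mp+\sin\theta)\psi_\pm\,;\,\mp(rD_\mp-1)\psi_\pm\Big). \tag{20}
$$
Up to normalisation, $\mathsf A_1$ and $\mathsf A_2$ are the potentials $\mathcal L1$ and $\mathcal L2$ of Ref. [8]. Their field strengths are
$$
d\,\mathsf A_1=\partial_t,\qquad d\,\mathsf A_2=\tfrac12(\mathsf T-\mathsf Q). \tag{21}
$$

### B. Symbols

To handle arbitrary order we work with principal symbols, as has been done for symmetries of free fields in flat spacetime [20]. Write a null covector as $p_{AA'}=\pi_A\bar\pi_{A'}$. Its constants of motion are
$$
\omega=-p_t,\qquad m=p_\varphi,\qquad \lambda=p(L_+)\,p(L_-)\simeq w\bar w .
$$
Here $w=\zeta\pi_0\pi_1$ is the Walker–Penrose constant [21], with components taken in a principal dyad, and $\simeq$ means equality up to a non-zero constant factor. Let $X$ be the Hamiltonian vector field of $\frac12\Sigma g^{\alpha\beta}p_\alpha p_\beta$, and put $\nu=2M\Sigma/\bar\zeta^3$. Appendix A proves the following.

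**Lemma.** *Let $u$ be a homogeneous polynomial in $p_\alpha$ with coefficients smooth in $(r,\theta)$, and let $P$ be a polynomial in $(\omega,m,\lambda)$ with constant coefficients. If $Xu=P\nu$ on the null cone, then $P=0$, and on the null cone $u$ is a polynomial in $(\omega,m,\lambda)$ with constant coefficients.*

We also need two standard facts. The first concerns a scalar operator of order $n$ that annihilates all local solutions of $(\mathsf P+\nu)f=0$, which is the equation in (12). Its symbol vanishes on the null cone. Indeed, for any null $p$ at a point, the Cauchy–Kovalevskaya theorem gives a solution whose Taylor series there begins with $(p\cdot x)^n$.

Suppose now that a scalar operator $N$, of order $n$ and symbol $\sigma_N$, maps those solutions to solutions of $(\mathsf P+\nu')f=0$ for some function $\nu'$. Then $[\mathsf P,N]-N\nu+\nu'N$ annihilates them. Its symbol at order $n+1$ is a multiple of $X\sigma_N$, so the Lemma gives
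$$
\sigma_N=P(\omega,m,\lambda)\quad\text{on the null cone} \tag{22}
$$
for some polynomial $P$.

The second fact concerns an operator of order $k$ acting on $\mathcal F$. Its *reduced symbol* is its principal symbol evaluated on $p_{AA'}=\pi_A\bar\pi_{A'}$ and the Maxwell spinor $\phi_{AB}=\pi_A\pi_B$. This is a polynomial in $\pi$ and $\bar\pi$. On solutions, every $k$th derivative of $\phi_{AB}$ equals its totally symmetrised part plus terms of lower order [22]. If the reduced symbol vanishes, the order can therefore be lowered, so every non-zero operator has a representative with non-zero reduced symbol.

The symbol of $\mathsf G$ and the reduced symbols of $\mathsf M$, $\mathsf T$ and $\mathsf Q$ are, up to constants,
$$
\mathsf G:\ \bar w\,\pi_A\pi_B,\qquad \mathsf M:\ w,\qquad \mathsf T:\ w^2\bar\pi_{A'}\bar\pi_{B'},\qquad \mathsf Q:\ \lambda\,\pi_A\pi_B. \tag{23}
$$
Composing with $\mathsf G$ and using the first fact shows that an operator which annihilates all solutions $\mathcal F$ has zero reduced symbol.

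### C. A second gauge condition

Suppose that a scalar-valued operator $\mathsf N$ satisfies $\Box\,\mathsf N\mathcal F=0$ for all $\mathcal F$ and has reduced symbol $\sigma\neq0$. The scalar operator $N=\mathsf N\mathsf G$, of order $n$ say, has symbol $\simeq\sigma\bar w$ on the null cone. By Eq. (22), this is a non-zero polynomial $P(\omega,m,\lambda)$.

The operators $\partial_t$, $\partial_\varphi$ and $\hat L_+L_-+\hat L_-L_+$ commute with $\mathsf P$, so some polynomial $N_0$ in them has symbol $P$ and commutes with $\mathsf P$. The symbol of $N-N_0$ vanishes on the null cone and is thus divisible by that of $\mathsf P$. We can therefore write
$$
N=N_0+N_1+N_2(\mathsf P+\nu),
$$
with $N_1$ of order $n-1$. On solutions of $(\mathsf P+\nu)f=0$,
$$
0=\mathsf PNf=\big([\mathsf P,N_1]-N_0\nu-N_1\nu\big)f .
$$
At order $n$ this gives $X\sigma_{N_1}\simeq P\nu$ on the null cone. The Lemma then forces $P=0$, a contradiction.

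Hence *no non-zero operator maps self-dual Maxwell fields to solutions of the scalar wave equation.* The mass is essential here, since for $M=0$ the operator $\mathsf M$ would be an example.

Now let $A$ be any source-free Lorenz gauge solution, with $F=dA$, and define
$$
\Xi[A]=\xi^\alpha A_\alpha+\tfrac12h^{\alpha\beta}F_{\alpha\beta}.
$$
Apply Eq. (15) to $F^+$ and its conjugate version to $F^-$, and use $\partial_tA=\iota_\xi F+d(\xi\cdot A)$. This gives the source-free case of the identity of Refs. [9, 10],
$$
\partial_tA=\mathsf A_1F^++\bar{\mathsf A}_1F^-+d\,\Xi[A]. \tag{24}
$$
Its divergence is $\Box\,\Xi[A]=0$. For a Hertz operator $\mathsf K$, the map $\mathcal F\mapsto\Xi[\mathsf K\mathcal F]$ is thus an operator of the kind just excluded. We conclude that *every Hertz operator satisfies*
$$
\Xi[\mathsf K\mathcal F]=0. \tag{25}
$$

### D. Field strength of a Hertz potential

Each of the two dual parts of $d\,\mathsf K\mathcal F$ is a Maxwell field. Let $\mathsf S$ be the operator giving one of them. The reduced symbol of the Maxwell equation for $\mathsf S\mathcal F$ must vanish. This requires the reduced symbol of $\mathsf S$ to be $\sigma\pi_A\pi_B$ in the self-dual case and $\sigma\bar\pi_{A'}\bar\pi_{B'}$ in the anti-self-dual case, with $\sigma$ a polynomial in $\pi$ and $\bar\pi$. Applying Eq. (22) to $\mathsf M\mathsf S\mathsf G$ and $\bar{\mathsf M}\mathsf S\mathsf G$ respectively, we find
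$$
\sigma w\bar w=P(\omega,m,\lambda)\qquad\text{or}\qquad \sigma\bar w^2=P(\omega,m,\lambda).
$$

These are polynomial identities, so $\pi$ and $\bar\pi$ may be treated as independent. Set $\bar\pi_{0'}=0$. Then $\bar w=\lambda=0$ and $p(D_+)=p(L_-)=0$. The components $p(D_-)$ and $p(L_+)$ remain arbitrary, and hence so do $\omega$ and $m$. It follows that $P=\lambda P_1$ for a polynomial $P_1$.

In the self-dual case this gives $\sigma\simeq P_1$. In the other case $\sigma\bar w\simeq wP_1$, and repeating the argument gives $\sigma\simeq w^2P_2(\omega,m,\lambda)$.

Let $\mathfrak A=\mathbb C[\partial_t,\partial_\varphi,\mathsf Q]$. By Eq. (23), we can lower the order of $\mathsf S$ by subtracting an element of $\mathfrak A$ in the first case, or of $\mathsf T\mathfrak A$ in the second. The remainder again maps solutions to solutions. By induction,
$$
(d\,\mathsf K)^+\in\mathfrak A,\qquad (d\,\mathsf K)^-\in\mathsf T\mathfrak A .
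$$
Since $\omega$, $m$ and $\lambda$ are independent on the null cone, the polynomials that appear here are unique.

### E. Potentials of arbitrary order

Let $\mathsf K$ be a Hertz operator and write $(d\,\mathsf K)^-=\frac12\mathsf Tq$ with $q\in\mathfrak A$. By Eq. (21), the Hertz operator $\mathsf K'=\mathsf K-\mathsf A_2q$ has self-dual field strength, $d\,\mathsf K'=p'\in\mathfrak A$. Equations (24) and (25) then give
$$
\mathsf K'\partial_t=\mathsf A_1\,p'(\partial_t,\partial_\varphi,\mathsf Q).
$$

Apply this to $\mathcal F[Z]$, where $Z=R(r)Y_{\ell m}$ is a non-zero stationary solution of $\Box Z=0$ with $\ell\ge1$. The left side vanishes. The operator $\mathsf A_1$ depends only on $\psi_\pm$, and by Eq. (18) $\mathsf Q$ multiplies these by $\ell(\ell+1)$. Equation (16) therefore gives
$$
\ell(\ell+1)\;p'\big(0,im,\ell(\ell+1)\big)\;dZ=0 .
$$
This holds for all $\ell\geq1$ and $|m|\le\ell$, so $p'(0,\cdot,\cdot)$ vanishes identically. Thus $p'=p\,\partial_t$ with $p\in\mathfrak A$, and $(\mathsf K'-\mathsf A_1p)\partial_t=0$. Composition with $\partial_t$ multiplies a reduced symbol by $-i\omega$, so $\mathsf K'=\mathsf A_1p$.

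Conversely, $\mathsf A_1p+\mathsf A_2q$ is a Hertz operator for any $p,q\in\mathfrak A$. Its anti-self-dual field strength determines $q$, and its self-dual field strength then determines $p$. We have proved our first main result.

**Theorem 1.** *On Kerr spacetime with $M>0$ and $|a|\le M$, the Hertz operators are exactly*
$$
\mathsf K=\mathsf A_1\,p(\partial_t,\partial_\varphi,\mathsf Q)+\mathsf A_2\,q(\partial_t,\partial_\varphi,\mathsf Q), \tag{26}
$$
*where $p$ and $q$ are polynomials with constant coefficients, uniquely determined by $\mathsf K$. All of them satisfy Eq. (25).*

The potential $\mathcal L3$ is one such combination. If the conjugate potential is not to contribute to the Maxwell scalars, then $q=0$ and $d\,\mathsf K=p\,\partial_t$. Every inversion relation of that kind must therefore divide by $\omega$.

## IV. Stationary perturbations

### A. Source-free fields

Let $\mathcal F$ be stationary and smooth on a spherical shell. By Eq. (15), $\mathsf A_1\mathcal F$ is closed, divergence-free and orthogonal to $\xi$. It therefore equals $-d\Lambda$, with $\Lambda$ stationary and $\Box\Lambda=0$.

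The components $\Delta D_\pm\Lambda=\hat L_\mp\psi_\pm$ have zero mean, so we may take $\langle\Lambda\rangle=0$. With $Z=\triangle^{-1}\Lambda$ they give $\psi_\pm=\psi_\pm[Z]$. Up to a Coulomb field, every real stationary solution is thus $F=2\operatorname{Re}\mathcal F[Z]$ with $\langle Z\rangle=0$.

We call $\operatorname{Re}Z$ the electric part of the field and $\operatorname{Im}Z$ the magnetic part. For $a=0$ they give the electrostatic and magnetostatic multipoles.

Suppose that $F=dA$, where $A=2\operatorname{Re}\mathsf K\mathcal F'$ for some Hertz operator $\mathsf K$ and some solution $\mathcal F'$, which need not be stationary. Equations (16), (24) and (25) give
$$
\partial_tA=-2\,d\,\triangle\operatorname{Re}Z. \tag{27}
$$
Hence *if the electric part is non-zero, every Hertz potential for $F$ grows linearly in time.*

The magnetic part is reached by $\mathsf A_2$. Equations (6) and (14) give $(\mathsf T\mathcal F[Z])_{\pm\mp}=\mp2\zeta D_\pm L_\mp\triangle Z$. With Eqs. (18) and (21), the real potential $2\operatorname{Re}\mathsf A_2\mathcal F[Z]$ has extreme scalars
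$$
\tfrac12\psi_\pm[\triangle Z]-\tfrac12\psi_\pm[\triangle\bar Z]=\psi_\pm[\,i\triangle\operatorname{Im}Z\,]. \tag{28}
$$
Wardell and Kavanagh noted that the conjugate of $\mathcal L2$ contributes to the Maxwell scalars, but their mode inversion relation keeps only the first term on the left. At $\omega=0$ the second term cancels the electric part.

The obstruction applies to operators that give Lorenz gauge for all solutions. By Eq. (19), $\mathsf B_Q$ gives Lorenz gauge for stationary ones. Thus, by Eq. (18),
$$
A=-2\operatorname{Re}\,\mathsf B_Q\,\mathcal F[\triangle^{-1}Z] \tag{29}
$$
is a stationary Lorenz gauge potential that reproduces both parts of $F$, up to a Coulomb field. Its Hertz scalars are the modes of $\psi_\pm$ divided by $\ell(\ell+1)$.

### B. Sourced fields

Now take $|a|<M$ and fix $r_+<r_1<r_2$. We call a field *confined* if it is smooth, stationary and supported in $r_1\le r\le r_2$. Differential operators and $\triangle^{-1}$ preserve this property. Let $J$ be a real, conserved, confined current, and let $\Theta(r)$ be a smooth function equal to $0$ for $r\le r_1$ and to $1$ for $r\ge r_2$.

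The plan is to write the current as the divergence of a two-form, and then to find a one-form whose field strength has the same self-dual part. We use a corrector in the sense of Ref. [23]. Like the current decomposition of Ref. [13], the construction is adapted to sources of compact radial support.

We first remove the total charge. The Coulomb potential $A^{\rm C}=r(dt-a\sin^2\theta\,d\varphi)/\Sigma=(\pm r/\Delta;0)$ has $\langle\Sigma F^{rt}\rangle=1$, and $\Theta A^{\rm C}$ is divergence-free by Eq. (2). The current
$$
J'=J-e\,\mathcal E(\Theta A^{\rm C}),\qquad e=\int\langle\Sigma J^t\rangle\,dr,
$$
is conserved and confined, and it has zero total charge.

Let $\mathring\nabla_i$ and $\epsilon_{ij}$ be the covariant derivative and area form of the unit sphere. Define a real confined two-form $\Pi$ by
$$
\begin{aligned}
\Sigma\Pi^{rt}&=\int_{r_1}^r\langle\Sigma J'^t\rangle\,dr, &\quad \Sigma\Pi^{it}&=\mathring\nabla^i\triangle^{-1}(\Sigma J'^t),\\
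\Sigma\Pi^{ir}&=\mathring\nabla^i\triangle^{-1}(\Sigma J'^r), &\quad \Sigma\Pi^{ij}&=\epsilon^{ij}\triangle^{-1}\epsilon_{kl}\mathring\nabla^k(\Sigma J'^l).
\end{aligned} \tag{30}
$$
Then $\nabla_\alpha\Pi^{\alpha\beta}=J'^\beta$. The $t$ component is immediate. The $r$ component holds because conservation makes $\langle\Sigma J'^r\rangle$ constant, and hence zero. After multiplication by $\Sigma$, the two sides of the angular component have the same curl by construction and the same divergence by conservation. They agree because the sphere has no harmonic one-forms.

We next remove a second monopole, the difference in potential across the shell. The one-form $\vartheta=dt+(r_+^2+a^2)\,dr/\Delta$ is closed, divergence-free and smooth on the future horizon. For any two-form $F$ let $\varpi[F]=2\Sigma\zeta^{-4}\Upsilon[F]$, and set
$$
x_0=c\,(1-\Theta)\,\vartheta,\qquad c=-\int\langle\varpi[\Pi]\rangle\,dr,\qquad \Pi'=\Pi-dx_0. \tag{31}
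$$
We have $\varpi[dx_0]=-c\,\Theta'(r^2+a^2)\zeta^{-2}$ and $\langle\zeta^{-2}\rangle=(r^2+a^2)^{-1}$. The confined two-form $\Pi'$ therefore satisfies $\int\langle\varpi[\Pi']\rangle\,dr=0$.

Now define $x_1=(u_\pm;v_\pm)$ by
$$
\begin{aligned}
u_-&=-\triangle^{-1}\hat L_+\Pi'_{--}, &\quad v_-&=0,\\
u_+&=\frac{\zeta^2}{\Delta}\int_{r_1}^r\langle\varrho\rangle\,dr, &\quad v_+&=\zeta^2L_+\triangle^{-1}\varrho,
\end{aligned} \tag{32}
$$
where $\varrho=2\varpi[\Pi']+D_+(\Delta\zeta^{-2}u_-)$. Since $\int\langle\varrho\rangle\,dr=0$, this one-form is confined. Equations (2) and (6) give $(dx_1)_{--}=\Pi'_{--}$ and
$$
2\varpi[dx_1]=D_-(\Delta\zeta^{-2}u_+)+\hat L_-(\zeta^{-2}v_+)-D_+(\Delta\zeta^{-2}u_-)=2\varpi[\Pi'] .
$$

Only the $++$ component remains to be matched. Define a confined scalar $s$, and let $Z$ be a stationary solution of the scalar equation that it sources,
$$
s=\triangle^{-2}\hat L_-\Big[\frac{\Delta}{\zeta}\big((dx_1)_{++}-\Pi'_{++}\big)\Big],\qquad \Sigma\,\Box Z=-D_-s. \tag{33}
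$$
Put $f_+=L_+(\Delta D_+Z+s)$, $f_-=0$ and $B=\zeta^2\mathcal V[f/\zeta]$. Since $IB=B$, Eqs. (3) and (6) give $(dB)_{--}=0$ and $\Upsilon[dB]=0$. Moreover,
$$
(\mathscr R_++\mathscr S_+)f_+=L_+\big[\Delta D_+(\mathsf PZ+D_-s)+\triangle s\big]=L_+\triangle s,
$$
so Eq. (9) gives $(dB)_{++}=\Pi'_{++}-(dx_1)_{++}$. All three self-dual components now agree, and $d(B+x_0+x_1)$ has the same self-dual part as $\Pi$. Because $\Pi$ is real, Eq. (7) yields
$$
\mathcal E\operatorname{Re}(B+x_0+x_1)=J'. \tag{34}
$$

It remains to impose the gauge condition. Using Eq. (14) with $\mathsf PZ=-D_-s$, together with $\Delta(D_+-D_-)=2a\partial_\varphi=ia\sin\theta\,(L_--L_+)$, we find
$$
B=\tfrac12(1+I)\,d(\mathsf UZ+s)+x_2. \tag{35}
$$
Here $x_2$ is the confined one-form whose only non-zero component is $u_+=\Delta^{-1}(\zeta\triangle-ia\sin\theta\,L_-)s$.

The term $\frac12d(\mathsf UZ+s)$ is pure gauge and can be dropped. The term containing $I$ is divergence-free by Eq. (4). The remaining divergence is that of $x=x_0+x_1+x_2$, which is confined and is removed by one more scalar. This proves the first part of our second main result; the rest is proved in Sec. IV C.

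**Theorem 2.** *Let $|a|<M$ and let $J$ be a real, conserved, confined current. Let $Z$ be a stationary solution of Eq. (33), and let $\chi$ be a real stationary solution of the second equation below. Then*
$$
A=e\,\Theta A^{\rm C}+\operatorname{Re}\big[\tfrac12I\,d(\mathsf UZ+s)+x\big]+d\chi,\qquad \Box\chi=-\operatorname{Re}\nabla\!\cdot\!x, \tag{36}
$$
*satisfies $\Box A=J$ and $\nabla\!\cdot\!A=0$. Both scalar equations have confined sources. If $Z$ and $\chi$ are chosen regular on the future horizon and decaying at infinity, then $A$ is the unique stationary Lorenz gauge solution that is smooth on the future horizon, has $A,F\to0$ at infinity, and leaves the black hole uncharged.*

### C. Mode decomposition and boundary conditions

Let $\tilde\varphi=\varphi+\int_\infty^ra\,dr/\Delta$ be the ingoing azimuthal angle, and expand in $Y_{\ell m}(\theta,\tilde\varphi)$. Both scalar equations then reduce to the hypergeometric equation
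$$
(\Delta R')'+2iam\,R'-\ell(\ell+1)R=S_{\ell m}(r), \tag{37}
$$
where $S_{\ell m}=-s_{\ell m}'$ in the case of $Z$.

The operator on the left is triangular on the powers $r^k$, with diagonal entries $k(k+1)-\ell(\ell+1)$. It therefore annihilates a polynomial of degree exactly $\ell$. The other homogeneous solution behaves as $(r-r_+)^{-2iam/(r_+-r_-)}$, or logarithmically if $am=0$, and is not smooth at $r_+$. Consequently, a stationary solution of $\Box\Lambda=0$ that is smooth on the future horizon, and whose modes have $R'\to0$ at infinity, is constant.

For existence we use the invertibility of the zero-frequency scalar wave operator on subextremal Kerr [24]. For every confined source it gives a stationary solution that is smooth across the future horizon and is $O(r^{-1+\epsilon})$ for every $\epsilon>0$, together with all its derivatives along $r\partial_r$ and the sphere.

Choose these solutions for $Z$ and $\chi$. The tensors $I$ and $\vartheta$ and the operator $\mathsf U$ are smooth on the future horizon, so $A$ is too. At infinity, $A=O(r^{-1+\epsilon})$ and $F=O(r^{-2+\epsilon})$ in an orthonormal frame. For $r<r_1$, $F$ is the real part of an exact anti-self-dual two-form. Such a form and its dual both have zero flux through spheres, so the black hole is uncharged.

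For uniqueness (compare Ref. [25]), let $A$ be the difference of two such solutions and let $\mathcal F=(dA)^+$. The scalar $\Lambda$ of Sec. IV A is smooth on the future horizon by Eq. (15). It satisfies $\Delta D_-\Lambda=\hat L_+\psi_-$ with $\psi_-=o(r^2)$, and $D_-$ acts on the modes as $d/dr$. Hence $\Lambda$ is constant and $\psi_\pm=0$.

The field $dA$ is then a Coulomb field with neither electric nor magnetic charge, so it vanishes. Now $A_t$ is constant and decays, so $A$ is the gradient of a stationary, horizon-regular solution of the scalar wave equation. That solution is constant because $A\to0$. This completes the proof of Theorem 2.

## V. Conclusions

We have shown that the potentials of Dolan [7] and of Wardell and Kavanagh [8] generate all Lorenz gauge Hertz potentials on Kerr spacetime. The failure at zero frequency is common to all of them. They share the gauge condition (25), and in that gauge a field of electric type has a potential that grows linearly in time. No operator of higher order can repair this.

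The stationary sector must therefore be treated separately, and Eq. (36) does so with sources. Together with the Green–Toomani formula for $\omega\neq0$ [9, 10], it gives a separable Lorenz gauge reconstruction at every frequency, with all scalar sources restricted to the radial range of the current.

The classification concerns differential operators that commute with $\partial_t$ and $\partial_\varphi$, and it places no restriction on non-local constructions. Theorem 2 is proved for smooth currents and subextremal black holes. A natural next step is to apply it to the time-averaged current of a point charge on a generic bound orbit.

The gravitational problem is also open to this method. The trace of a source-free Lorenz gauge metric perturbation obeys the scalar wave equation, so a spin-two version of Sec. III C would constrain metric reconstruction in a similar way. We have not attempted this here.

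## Appendix A: Polynomials on the null cone

Here we prove the Lemma of Sec. III B by induction on the degree of $u$, using trapped null geodesics. Nothing depends on $t$ or $\varphi$, so we work in the reduced phase space $(r,\theta,p_r,p_\theta)$. On the null cone, the flow of $X$ has $\dot r=\Delta p_r$ and $\dot\theta=p_\theta$, with
$$
\Delta p_r^2=K^2/\Delta-\lambda,\qquad p_\theta^2=\lambda-(m\csc\theta-a\omega\sin\theta)^2, \tag{A1}
$$
where $K=(r^2+a^2)\omega-am$. Eliminating the squares, we can write
$$
u=u_{00}+u_{10}\,p_r+u_{01}\,p_\theta+u_{11}\,p_rp_\theta. \tag{A2}
$$
The $u_{ij}$ are polynomials in $(\omega,m,\lambda)$ with coefficients smooth in $(r,\theta)$. They are homogeneous when $\lambda$ is assigned degree two.

*Trapped orbits.* Spherical photon orbits [26] lie at double zeros $r_0$ of $K^2-\lambda\Delta$. For $a\ne0$ their constants are
$$
am=-\frac{\omega\,C(r_0)}{r_0-M},\qquad \lambda=\frac{4\omega^2r_0^2\,\Delta(r_0)}{(r_0-M)^2},
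$$
where $C(r)=r^3-3Mr^2+a^2r+a^2M$. For $a=0$ they satisfy $r_0=3M$ and $\lambda=27M^2\omega^2$.

In either case the constants lie on a rationally parametrised, and hence irreducible, surface $\mathcal D(\omega,m,\lambda)=0$. The polynomial $\mathcal D$ is irreducible and homogeneous of positive degree. Any polynomial that vanishes on an open family of these orbits is divisible by $\mathcal D$.

We use the family with $\omega>0$ and $m/\omega$ small but non-zero. At $m=0$, the derivative of $K^2/\Delta$ has the sign of $C$. This cubic is convex for $r>M$, with $C(r_+)\le0$, $C(2M)<0$ and $C(3M)\geq0$. So $K^2/\Delta$ has a single critical point in the exterior, a non-degenerate minimum at some $r_{\rm p}\in(2M,3M]$. On any fixed compact interval around $r_{\rm p}$, the same holds for small $m/\omega$, with the minimum at a nearby $r_0>2M$.

On these orbits $\lambda>a^2\omega^2$. By Eq. (A1), $p_\theta^2$ is a concave function of $\sin^2\theta$ that is positive at the equator and tends to $-\infty$ at the axis. The angular motion is therefore periodic on a single closed curve, whose turning points approach the poles as $m/\omega\to0$.

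Each member of the family is thus a closed orbit $\gamma$ in the reduced phase space. Any other orbit with the same constants that starts in the chosen radial interval tends to $\gamma$ in one direction of the flow.

*Divisibility.* Integrating $Xu=P\nu$ around $\gamma$ gives $P\oint_\gamma\nu=0$. For $r>2M$,
$$
\operatorname{Re}\nu=\frac{2Mr\,(r^2-3a^2\cos^2\theta)}{\Sigma^2}>0 .
$$
Hence $P$ vanishes on the family, and $P=\mathcal DP'$ for a polynomial $P'$.

For these values of the constants we now have $Xu=0$. By continuity, $u$ takes the same value on $\gamma$ and on every orbit that tends to it.

Fix a reference point $(r_*,\theta_*)$ and any other point $(r,\theta)$, both with radius different from $r_{\rm p}$. For all sufficiently small $m/\omega$, the four covectors $(\pm p_r,\pm p_\theta)$ over each point are real and distinct, and they lie on orbits tending to $\gamma$. By Eq. (A2), the polynomials $u_{10}$, $u_{01}$, $u_{11}$ and $u_{00}-u_*$ vanish on an open family of trapped orbits, where $u_*=u_{00}(r_*,\theta_*)$. They are therefore divisible by $\mathcal D$, and by continuity this also holds at $r=r_{\rm p}$.

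Division by a fixed polynomial is linear in the coefficients, so the quotients are smooth in $(r,\theta)$. Since $X$ annihilates $\omega$, $m$ and $\lambda$, we obtain on the null cone
$$
u=u_*(\omega,m,\lambda)+\mathcal D\,u',\qquad Xu'=P'\nu .
$$

*Induction.* If the degree of $u$ is less than that of $\mathcal D$, then $u'=0$ and so $P'=0$. Otherwise $u'$ satisfies the hypothesis of the Lemma with lower degree. By induction, $P'=0$ and $u'$ is a polynomial in $(\omega,m,\lambda)$ with constant coefficients. In both cases the same conclusions follow for $P$ and $u$, which proves the Lemma.
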